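\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\begin{frontmatter}

\title{Overshoot and the exact stability threshold of damped second-order equations with variable delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equation
\[
x''(t)+ax'(t)+cx(t)+bx(t-\tau(t))=0,\qquad a,b>0,\quad c\ge 0,
\]
is exponentially stable for every measurable delay $0\le\tau(t)\le h$. This happens if and only if the solution with constant delay $h$, released at rest from $-1$, ends its first ascent below $1$. The criterion extends to several delays and variable coefficients, and is a second-order counterpart of the $3/2$ theorem of Myshkis. For $c=0$, the critical value of $bh/a$ lies strictly between $1$ and $3/2$, and approaches these numbers for weak and strong damping respectively. The same threshold governs global stability for all nondecreasing nonlinearities of Lipschitz constant $b$ and with the sign of $x$. For this class we thus obtain the optimal form of Krasovskii's condition $bh<a$.
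\end{abstract}

\end{frontmatter}

\section{Introduction}

Consider the damped second order delay differential equation
\begin{equation}\label{lin}
x''(t)+q(t)x'(t)+\sum_{j=1}^n p_j(t)x(t-\tau_j(t))=0,\qquad t\ge s,
\end{equation}
whose parameters are Lebesgue measurable and satisfy
\begin{equation}\label{class}
0<a\le q(t)\le A,\qquad 0\le\alpha_j\le p_j(t)\le\beta_j,\qquad 0\le\tau_j(t)\le h_j,\qquad \sum_{j=1}^n\alpha_j>0 .
\end{equation}
We write $h:=\max_j h_j$. A term with $h_j=0$ is undelayed. We also study the retarded Li\'enard equation
\begin{equation}\label{non}
x''(t)+q(t)x'(t)+f(x(t-\tau(t)))=0,\qquad a\le q(t)\le A,\quad 0\le\tau(t)\le h .
\end{equation}
A solution is continuous on $[s-h,\infty)$, has a locally absolutely continuous derivative on $[s,\infty)$, and satisfies the equation almost everywhere. Its initial data are measured by $\|x\|_s:=\max_{[s-h,s]}|x|+|x'(s)|$.

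How large may the delay bounds be, if every equation that obeys them is to be stable? For first-order equations the answer is classical. Myshkis \cite{Myshkis} proved that $x'(t)+bx(t-\tau(t))=0$, $b>0$, is asymptotically stable for all delays $0\le\tau(t)\le h$ precisely when $bh<3/2$. Yorke \cite{Yorke} extended this to nonlinear equations. Sharp versions are also known with an undelayed term \cite{ILT,LTT} and with several delays \cite{Krisztin,MC}.

For the simplest second-order equation,
\begin{equation}\label{basic}
x''(t)+ax'(t)+bx(t-\tau(t))=0,\qquad a,b>0,\quad 0\le\tau(t)\le h,
\end{equation}
the corresponding threshold has, to our knowledge, remained unknown. The standard condition is
\begin{equation}\label{kras}
bh<a .
\end{equation}
Krasovskii \cite{Kras} obtained it with a Lyapunov functional, for Li\'enard equations with $|f'|\le b$; see also \cite{Burton,Zhang}. Burton and Furumochi \cite{BF} used fixed points to treat an example with constant delay and $bh=a$. Tests for variable coefficients were developed in \cite{ADM,BBD,BBI}. When specialized to \eqref{basic}, those of \cite{BBD,BBI} require at least \eqref{kras}. Small-gain arguments \cite{KL} and their recent computational refinements \cite{TTSP} also provide sufficient conditions, while particular periodic delays were examined by Floquet theory in \cite{DMS}. None of these works locates the boundary of stability. The additional difficulty at second order is the velocity: a zero of the solution may be crossed at any speed, and the speed interacts with the history.

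Our starting point is the paper of Braverman, Domoshnitsky and Stavroulakis \cite{BDS}, on the semicycles of the undamped equation. Building on \cite{Myshkis,DK}, they compare a solution with an autonomous one released from a constant history. Their comparison runs backward from a prescribed terminal value and relies on concavity, so the velocity at the zeros never enters. We apply this idea to the amplitude of solutions of the damped equation. A solution that ends too high must have stayed above the autonomous one throughout its past, and damping makes this impossible over long intervals.

Two other known ideas are involved. We translate the comparison function in time, as in the sliding method \cite{BN}. The reduction of a family of equations to one test equation is used at first order in \cite{MC}, and for planar ordinary differential equations in absolute stability theory, see \cite{Margaliot}.

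We prove the following.
\begin{enumerate}
\item All equations \eqref{lin}, \eqref{class} are exponentially stable if and only if $\rho<1$, where $\rho$ is the overshoot of one solution of one autonomous equation. All their solutions are bounded if and only if $\rho\le1$ (Theorem \ref{main}).
\item The critical delay $h^*(a,b)$ of \eqref{basic} satisfies $1<bh^*/a<3/2$, and both constants are best possible. For $a^2\ge4b$ it exceeds $\frac{3a}{2b}-\frac1a$ by less than $2b/a^3$ (Theorem \ref{crit}).
\item If $f$ is nondecreasing with Lipschitz constant $b$, and $\xi f(\xi)>0$ for $\xi\ne0$, then \eqref{non} is globally asymptotically stable for $h<h^*(a,b)$. This bound cannot be improved (Theorem \ref{global}, Corollary \ref{sharpnon}).
\end{enumerate}

The comparison theorem is proved in Section 2 and converted into stability criteria in Section 3. Section 4 is devoted to the critical delay. Section 5 treats \eqref{non}, which needs a second backward comparison. Examples and remaining questions are collected in Section 6.

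\section{Ascent from a minimum to a maximum}

Let $\varphi_1,\dots,\varphi_n$ be nondecreasing globally Lipschitz functions with $\varphi_j(0)=0$. Assume that $\Phi:=\sum_j\varphi_j$ satisfies $\xi\Phi(\xi)>0$ for $\xi\neq0$. With $q$ as in \eqref{class}, consider the inequality
\begin{equation}\label{ineq}
x''(t)+q(t)x'(t)+\sum_{j=1}^n\varphi_j\Big(\min_{[t-h_j,\,t]}x\Big)\le0 .
\end{equation}
If $x$ solves \eqref{lin}, then both $x$ and $-x$ satisfy \eqref{ineq} with
\begin{equation}\label{philin}
\varphi_j(\xi)=\min\{\alpha_j\xi,\beta_j\xi\}.
\end{equation}
If $x$ solves \eqref{non} with a nondecreasing $f$, then $x$ satisfies \eqref{ineq} with $\varphi_1=f$, and $-x$ satisfies it with $\varphi_1(\xi)=-f(-\xi)$.

We shall repeatedly use an elementary fact. If $\nu\ge0$ and $x''+qx'\le a\nu$, then the inequality $x'\le\nu$, once satisfied, persists. Indeed, $(x'-\nu)'+q(x'-\nu)\le0$.

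For $m>0$, let $X_m$ solve the autonomous problem
\begin{equation}\label{test}
\begin{aligned}
&X''(t)+aX'(t)+\sum_{j=1}^n\varphi_j(X(t-h_j))=0,\quad t>0,\\
&X(t)=-m,\quad t\le0,\qquad X'(0)=0 .
\end{aligned}
\end{equation}
Since $X_m''(0+)=-\Phi(-m)>0$, this solution starts upward. Denote by $T=T(m)\in(0,\infty]$ the first positive zero of $X_m'$. We call
\[
M(m):=\lim_{t\uparrow T}X_m(t)
\]
the \emph{overshoot}. Finally, set $\overline X_m(t):=X_m(\min\{t,T\})$. This is a nondecreasing function on $\mathbb R$ with a locally Lipschitz derivative.

\begin{lemma}\label{sub}
We have $0\le M(m)<\infty$, and $M(m)=0$ if $T=\infty$. Moreover,
\begin{equation}\label{subsol}
\overline X_m''(t)+k\overline X_m'(t)+\sum_{j=1}^n\varphi_j(\overline X_m(t-h_j))\ge0\qquad\text{for a.e. }t>0\text{ and all }k\ge a .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\infty$. If $0<M(m)\le\infty$, the sum in \eqref{test} eventually exceeds a positive constant, so $X_m'$ becomes negative. If $M(m)<0$, the sum stays below a negative constant, so $X_m\to\infty$. Both conclusions are absurd, hence $M(m)=0$.

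Let $T<\infty$. Then $X_m''(T)\le0$, so $\sum_j\varphi_j(X_m(T-h_j))\ge0$. By monotonicity, $\Phi(M(m))\ge0$, and \eqref{subsol} holds for $t>T$. On $(0,T)$, in either case, \eqref{subsol} follows from \eqref{test} and $X_m'\ge0$.
\end{proof}

The next theorem is the damped counterpart of the backward comparison in \cite[Section 2]{BDS}. It makes no assumption on $x'$.

\begin{theorem}\label{back}
Let $x$ satisfy \eqref{ineq} on $[t_0,t_1]$, with
\[
x(t)>-m,\quad t\in[t_0-h,t_1],\qquad x(t_1)>M(m).
\]
If $\theta\in\mathbb R$ is such that $x(t)>\overline X_m(t-\theta)$ on $[t_0-h,t_0]$, then this inequality also holds on $[t_0,t_1]$.
\end{theorem}

\begin{proof}
For $\sigma\ge\theta$ put $d_\sigma(t):=x(t)-\overline X_m(t-\sigma)$, $t\in[t_0-h,t_1]$. Each $d_\sigma$ is positive on $[t_0-h,t_0]$, at $t_1$, and wherever $t\le\sigma$. In particular $d_\sigma>0$ everywhere if $\sigma\ge t_1$.

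Suppose that the assertion fails. Then there is a largest $\sigma\in[\theta,t_1)$ for which $\min d_\sigma\le0$, and by continuity $\min d_\sigma=0$. Set $t_2:=\max\{t_0,\sigma\}$. Since $d_\sigma\ge0$ and $\overline X_m$ is nondecreasing,
\[
\min_{[t-h_j,\,t]}x\ge\overline X_m(t-h_j-\sigma),\qquad t\in[t_2,t_1].
\]
Subtracting \eqref{subsol} from \eqref{ineq}, we get $d_\sigma''+qd_\sigma'\le0$ on $[t_2,t_1]$. Hence $e^{\int q}d_\sigma'$ is nonincreasing, and the minimum of $d_\sigma$ over $[t_2,t_1]$ is attained at an endpoint. This minimum is therefore positive. As $d_\sigma>0$ on $[t_0-h,t_2]$ as well, we have a contradiction.
\end{proof}

\begin{corollary}\label{cor}
Let $x$ satisfy \eqref{ineq} on $[t_0,t_1]$, with $x>-m$ on $[t_0-h,t_1]$ and $x(t_1)>M(m)$. Then for $t\in[t_0,t_1]$,
\begin{align}
x(t)&>\overline X_m(t-t_0),\label{ca}\\
x(t)&\ge\min\Big\{M(m),\ \min_{[t_0-h,\,t_0]}x\Big\}.\label{cb}
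\end{align}
Furthermore, the function $m\mapsto M(m)$ is nondecreasing.
\end{corollary}

\begin{proof}
For \eqref{ca}, take $\theta=t_0$. For \eqref{cb}, choose $\theta$ so that $\overline X_m(t_0-\theta)$ is any given level between $-m$ and the right-hand side of \eqref{cb}.

Now suppose that $m'<m$ and $M(m')>M(m)$. The function $x=X_{m'}$ satisfies \eqref{ineq} with $q\equiv a$ on $(-\infty,T(m'))$, and $x(t_1)>M(m)$ for some $t_1\in(0,T(m'))$. Letting $t_0\to-\infty$ in \eqref{ca} gives $-m'=x(0)\ge M(m)\ge0$, which is false.
\end{proof}

We also need a rough bound for the initial ascent.

\begin{lemma}\label{rough}
Let $x$ satisfy \eqref{ineq} on $[t_0,t_1]$, and let $x\ge-R$ on $[t_0-h,t_1]$, where $R\ge0$. Then
\[
x(t_1)\le|x(t_0)|+\Big(h+\frac1a\Big)\nu,\qquad \nu:=\max\Big\{x'(t_0),\frac{|\Phi(-R)|}{a}\Big\}.
\]
\end{lemma}

\begin{proof}
We have $x''+qx'\le a\nu$, so $x'\le\nu$. Assume that $x(t_1)>0$. Let $t_2$ be the last zero of $x$ in $[t_0,t_1]$, or $t_2=t_0$ if there is none. Between $t_2$ and $t_2+h$, the function rises by at most $h\nu$. Afterwards $x''+qx'\le0$, so $x'(t)\le\nu e^{-a(t-t_2-h)}$, and the further rise is at most $\nu/a$.
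\end{proof}

After a transient, the rough bound can be replaced by the overshoot.

\begin{theorem}\label{ult}
For all $m,C,\varepsilon>0$ there is $\Lambda>0$, otherwise depending only on $a$, $A$, $h_j$, $\varphi_j$, with the following property. If $x$ satisfies \eqref{ineq} on $[t_1-\Lambda,t_1]$ and $-m<x\le C$ on $[t_1-\Lambda-h,t_1]$, then
\[
x(t_1)\le M(m)+\varepsilon .
\]
\end{theorem}

\begin{proof}
First, there is $\Lambda_1$ such that a solution of \eqref{ineq} cannot remain in $[\varepsilon/2,C]$ on an interval of length $\Lambda_1$. Indeed, after time $h$ in this strip we have $x''+qx'\le-\Phi(\varepsilon/2)$. Within one more unit of time there is a point $t'$ with $x'(t')\le C$. From then on,
\[
x'(t'+u)\le Ce^{-au}-\Phi(\varepsilon/2)\frac{1-e^{-Au}}{A},
\]
and this drives $x$ out of the strip in a bounded time.

Choose $\delta>0$ so small that $\nu:=|\Phi(-\delta)|/a\le\varepsilon/(2\Lambda_1)$. Since $M(m)\ge0$, there is $\Lambda_2>0$ with $\overline X_m(\Lambda_2)\ge-\delta$. Set
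\[
\Lambda:=\Lambda_2+h+\frac{C+\delta}{\nu}+\Lambda_1,\qquad t_0:=t_1-\Lambda,
\]
and suppose that $x(t_1)>M(m)+\varepsilon$. By \eqref{ca}, $x>-\delta$ on $[t_0+\Lambda_2,t_1]$. Thus $x''+qx'\le a\nu$ from $t_0+\Lambda_2+h$ onward. By the mean value theorem, $x'\le\nu$ at some point within the next $(C+\delta)/\nu$ units of time, and hence throughout $[t_1-\Lambda_1,t_1]$. On this last interval $x\ge x(t_1)-\nu\Lambda_1\ge\varepsilon/2$, contrary to the choice of $\Lambda_1$.
\end{proof}

\section{Stability in terms of the overshoot}

We first combine the estimates for $x$ and $-x$, in a form that also applies to nonlinear equations.

\begin{lemma}\label{gauge}
Let $x$ and $-x$ satisfy \eqref{ineq} on $[s,\infty)$, with functions $\varphi_j$ and $\widetilde\varphi_j$ respectively, and with overshoots $M$ and $\widetilde M$. Let $G\ge0$ be continuous and strictly monotone on each half-axis, with $G(0)=0$ and $G(\pm\infty)=\infty$. Assume that for some $\kappa\in[0,1]$,
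\[
G(M(m))\le\kappa G(-m),\qquad G(-\widetilde M(m))\le\kappa G(m),\qquad m>0 .
\]
Then $G(x(t))\le\max\{G(C),G(-C)\}$ for $t\ge s$, where $R:=\|x\|_s$ and
\[
C:=R+\Big(h+\frac1a\Big)\max\Big\{R,\frac{|\Phi(-R)|}a,\frac{|\widetilde\Phi(-R)|}a\Big\}.
\]
If $\kappa<1$, then $x(t)\to0$ and $x'(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $G(x(t))$ reaches a value $E>\max\{G(C),G(-C)\}$, for the first time at $t_1$. By symmetry we may assume that $x(t_1)>C$. By compactness, there is $m>0$ such that $x>-m$ on $[s-h,t_1]$ and $G(-m)<E$. Then $G(M(m))<E$, that is, $M(m)<x(t_1)$. By \eqref{cb}, $x\ge-R$ on $[s-h,t_1]$. Lemma \ref{rough} now gives $x(t_1)\le C$, a contradiction.

Let $\kappa<1$ and $E_\infty:=\limsup_{t\to\infty}G(x(t))$. Given $E>E_\infty$, choose $m>0$ with $G(-m)=E$. Eventually $x>-m$, so $\limsup x\le M(m)$ by Theorem \ref{ult}, and $G(M(m))\le\kappa E$. The same argument applies to $-x$. Thus $E_\infty\le\kappa E$ for every $E>E_\infty$, whence $E_\infty=0$. Finally, $x''+qx'\to0$ by the two inequalities \eqref{ineq}, so $x'\to0$.
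\end{proof}

For the functions \eqref{philin}, problem \eqref{test} is positively homogeneous. Therefore $M(m)=\rho m$, where
\[
\rho:=M(1).
\]
When the coefficients are constant, $\alpha_j=\beta_j$, problem \eqref{test} is just \eqref{lin} with the least damping and the largest delays.

\begin{theorem}\label{main}
Consider the family of equations \eqref{lin} satisfying \eqref{class}.

\emph{(i)} If $\rho\le1$, there is $K$ such that $|x(t)|\le K\|x\|_s$, $t\ge s$, for every solution of every equation in the family.

\emph{(ii)} If $\rho<1$, there are $K',\lambda>0$ such that all these solutions satisfy
\[
|x(t)|+|x'(t)|\le K'e^{-\lambda(t-s)}\|x\|_s,\qquad t\ge s .
\]

\emph{(iii)} If $\rho\ge1$, the family contains an equation with $q\equiv a$ and $T$-periodic $p_j,\tau_j$ that has a nontrivial solution with $x(t+T)=-\rho x(t)$, $t\ge0$. This solution is periodic for $\rho=1$ and unbounded for $\rho>1$.
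\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{gauge} with $G(\xi)=|\xi|$ and $\kappa=\rho$.

(ii) Fix $m>1$ and $\varepsilon>0$ with $\rho':=\rho m+\varepsilon<1$, and take $\Lambda$ from Theorem \ref{ult} with $C=1$. Applying that theorem to suitable multiples of $x$ and $-x$, we obtain
\[
|x(t)|\le\rho'\max_{[t-\Lambda-h,\,t]}|x|,\qquad t\ge s+\Lambda .
\]
By (i) and induction, $|x(t)|\le(\rho')^kK\|x\|_s$ for $t\ge s-h+k(\Lambda+h)$. The bound on $x'$ follows by solving \eqref{lin} as a first-order equation for $x'$.

(iii) By Lemma \ref{sub}, $T<\infty$. Write $X=X_1$. We reset the delays at each extremum, as in the first-order example of Myshkis. For $t\in[kT,(k+1)T)$, $k=0,1,\dots$, set
\[
x(t):=(-\rho)^kX(t-kT),\qquad \tau_j(t):=\min\{h_j,t-kT\}.
\]
Set $p_j(t):=\beta_j$ if $X(t-kT-h_j)<0$, and $p_j(t):=\alpha_j$ otherwise. Since $X(0)=-1$, $X(T)=\rho$ and $X'(0)=X'(T)=0$, the function $x$ is continuously differentiable. Because $X$ is constant on $(-\infty,0]$,
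\[
p_j(t)x(t-\tau_j(t))=(-\rho)^k\varphi_j(X(t-kT-h_j)).
\]
Hence $x$ solves \eqref{lin} with $q\equiv a$.
\end{proof}

\section{The critical delay}

We now specialize to \eqref{basic}. The substitution $t\mapsto t/\sqrt b$ replaces $(a,b,h)$ by $(a/\sqrt b,1,h\sqrt b)$, so we may take $b=1$. From here on, unless stated otherwise, $X$ denotes the solution of
\begin{equation}\label{X}
X''(t)+aX'(t)+X(t-h)=0,\quad t>0,\qquad X(t)=-1,\quad t\le0,\qquad X'(0)=0,
\end{equation}
and $V:=X'$. As before, $T$ is the first positive zero of $V$, and $\rho=\rho(a,h)$ is the overshoot. The Laplace transform gives the locally finite sum
\begin{equation}\label{series}
X(t)=-1+\sum_{k\ge0}(-1)^k\frac{(t-kh)_+^{2k+2}}{(2k+2)!}\,{}_1F_1\big(k+1;2k+3;-a(t-kh)\big).
\end{equation}
We shall also use the energy identity
\begin{equation}\label{energy}
\frac12\big(X^2+V^2\big)'(t)=V(t)\Big(\int_{t-h}^tV-aV(t)\Big),\qquad t>0 .
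\end{equation}

Call a pair $(y,u)$ of locally Lipschitz functions on $(-\infty,\zeta]$, $0<\zeta<\infty$, an \emph{ascent} if $y$ is a negative constant and $u=0$ on $(-\infty,0]$, $u(\zeta)=0$, and
\[
u>0,\qquad 0\le y'\le u,\qquad u'(t)+au(t)=-y(t-h)\qquad\text{on }(0,\zeta).
\]
If $T<\infty$, then $(X,V)$ is an ascent.

\begin{lemma}\label{uni}
Let $(y,u)$ be an ascent.

\emph{(i)} The function $e^{at}u'(t)$ is nonincreasing on $(0,\zeta]$. Thus $u$ is first nondecreasing and then nonincreasing, and $u'(\zeta)=-y(\zeta-h)<0$.

\emph{(ii)} If $h\le2a$, $y(t)\ge0$ and $t+h\le\zeta$, then $u\ge u(t+h)$ on $[t,t+h]$.
\end{lemma}

\begin{proof}
(i) We have $(e^{at}u')'=-e^{at}y'(t-h)\le0$. Since $u$ returns to zero, $u'$ is negative somewhere, and therefore at $\zeta$.

(ii) By (i), it suffices to prove that $u(t+h)\le u(t)$. Otherwise, again by (i), $u\le u(t)$ to the left of $t$, and $u\ge u(t)$ on $[t,t+h]$. Then $y(t-\sigma)\ge-\sigma u(t)$ for $\sigma\ge0$, and
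\[
u(t+h)-u(t)=-a\int_t^{t+h}u-\int_{t-h}^ty\le\Big(\frac{h^2}2-ah\Big)u(t)\le0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{crit}
For $h\ge a$ we have $T<\infty$, and $\rho(a,h)$ is a continuous strictly increasing function of $h$. It equals $1$ at a unique point $H(a)>a$. Set
\[
h^*(a,b):=\frac1{\sqrt b}\,H\Big(\frac a{\sqrt b}\Big).
\]
Equation \eqref{basic} is exponentially stable for all delays $0\le\tau(t)\le h$ if and only if $h<h^*(a,b)$. Its solutions are bounded for all such delays if and only if $h\le h^*(a,b)$. Moreover,
\begin{equation}\label{b1}
1<\frac{bh^*}{a}<\frac32,\qquad \lim_{a^2/b\to0}\frac{bh^*}a=1,\qquad \lim_{a^2/b\to\infty}\frac{bh^*}a=\frac32,
\end{equation}
and for $a^2\ge4b$,
\begin{equation}\label{b2}
\frac{3a}{2b}-\frac1a<h^*(a,b)<\frac{3a}{2b}-\frac1a+\frac{2b}{a^3}.
\end{equation}
\end{theorem}

\begin{proof}
Let $b=1$ and $h\ge a$. If $T=\infty$, then $X$ increases to $0$ and $V\to0$. Integration of \eqref{X} over $[t,\infty)$ gives
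\[
a|X(t)|-V(t)=\int_{t-h}^\infty|X|>h|X(t)|,
\]
which contradicts $V>0$. So $T<\infty$. By Lemma \ref{uni}, $V'(T)<0$, and $X$ has a zero $z\in(0,T-h)$.

By \eqref{series} and the implicit function theorem, $T$ and $\rho$ are $C^1$ in $h$. The function $W:=\partial_hX$ solves $W''+aW'+W(t-h)=V(t-h)$ with zero initial data, and $V$ is the fundamental solution of \eqref{X}. Hence
\[
\partial_h\rho=W(T)=\int_h^TV(T-t)V(t-h)\,dt>0 .
\]
Next, integrate \eqref{energy} over $[0,T]$ and use $2V(t)V(\sigma)\le V(t)^2+V(\sigma)^2$, as in Krasovskii's argument. This gives $\rho^2-1<2(h-a)\int_0^TV^2$, so $\rho(a,a)<1$.

Let $\vartheta\in(0,\pi/2)$ be defined by $\sin^2\vartheta=a^2\cos\vartheta$. The function $\cos(t\sqrt{\cos\vartheta})$ solves \eqref{basic} with the constant delay $h_c:=a\vartheta/\sin\vartheta>a$. By Theorem \ref{main}, $\rho(a,h_c)\ge1$. Thus $H(a)$ exists, is unique, and satisfies
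\begin{equation}\label{hc}
1<\frac{H(a)}a\le\frac{\vartheta}{\sin\vartheta}.
\end{equation}
The stability assertions follow from Theorem \ref{main}, since the family of admissible delays grows with $h$. As $a\to0$ we have $\vartheta\to0$, which gives the first limit in \eqref{b1}. For $a\le2$ we have $\cos\vartheta\ge\sqrt5-2$, so $\vartheta<1.4$ and $\vartheta/\sin\vartheta<3/2$. The rest of \eqref{b1} will follow from \eqref{b2}.

Let $a\ge2$ and $h\ge a+1/a$. On $[0,h]$,
\[
X(t)=-1+\frac ta-\frac{1-e^{-at}}{a^2},
\]
so $a<z<a+1/a$. Put $I:=\int_0^z|X|$. Integrating only over $[0,a]$, we get $I>\frac a2+\frac1a-\frac1{a^3}$. On the other hand,
\[
I\le\frac a2\Big(1+\frac1{a^2}\Big)^2-\frac{1-e^{-az}}{a^3}<\frac a2+\frac1a .
\]
The function $V+aX$ has derivative $-X(t-h)$. Its maximum over $[0,T]$ is therefore attained at $z+h$, and equals $h-a+I$. Since $V\le1/a$ on $[0,T]$, we have $|X(z-\sigma)|\le\sigma/a$ for $\sigma\ge0$, and
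\[
V(z+h)=\int_0^{z+h}e^{-a\sigma}|X(z-\sigma)|\,d\sigma\le\frac1{a^3}.
\]
Using $aX(z+h)\le a\rho=V(T)+aX(T)$, we arrive at
\begin{equation}\label{rhobounds}
h-\frac a2+\frac1a-\frac2{a^3}<a\rho<h-\frac a2+\frac1a .
\end{equation}
As $\frac{3a}2-\frac1a\ge a+\frac1a$, we may apply \eqref{rhobounds} at both endpoints in \eqref{b2}, which proves \eqref{b2}.
\end{proof}

\begin{corollary}\label{sector}
Let $n=1$ in \eqref{lin}, \eqref{class}, and let $a^2\ge4\beta_1$. If
\[
h\le\frac{3a}{2\beta_1}-\frac1a,
\]
then \eqref{lin} is exponentially stable. Under the same conditions, all solutions of \eqref{non} tend to zero exponentially whenever $0<\alpha_1\le f(\xi)/\xi\le\beta_1$ for $\xi\ne0$.
\end{corollary}

\begin{proof}
We may assume that $\beta_1=1$ and $h=\frac{3a}2-\frac1a$. The solution $X_1$ of \eqref{test}, \eqref{philin} coincides with $X$ up to time $z+h$. After that, $X_1'+aX_1$ decreases until the ascent ends. So the upper bound in \eqref{rhobounds} remains valid, and Theorem \ref{main} applies. Each solution of \eqref{non} solves an equation \eqref{lin} with $\alpha_1\le p_1(t)\le\beta_1$.
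\end{proof}

\section{Global stability for monotone feedback}

In this section we assume that
\begin{equation}\label{f}
0\le\frac{f(\xi)-f(\xi')}{\xi-\xi'}\le b\quad(\xi\ne\xi'),\qquad \xi f(\xi)>0\quad(\xi\neq0),
\end{equation}
and write $F(\xi):=\int_0^\xi f$. Treating $f(x)/x$ as a variable coefficient loses the fact that the same $f$ acts during every ascent and descent. Indeed, for weak damping a variable coefficient can destabilize \eqref{lin} even without delay. To retain this information, we measure amplitudes by the potential $F$.

Until Theorem \ref{pot}, let $b=1$ and $a\le h\le2a$. We keep the notation $X,V,T,\rho,z$ of Section 4.

Let $(Y,Q)$ solve the undelayed system with reversed damping,
\[
Y'=-Q,\qquad Q'=aQ+Y,\qquad Y(0)=1,\quad Q(0)=0 .
\]
While $Y>0$, the function $Q$ increases. So $Y$ has a first zero $t_a$, and $Q>0$ on $(0,t_a]$. If
\begin{equation}\label{pert}
\eta'=-\mu+e_1,\qquad \mu'=a\mu+\eta+e_2,\qquad\mu(0)=0,
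\end{equation}
then variation of constants gives
\begin{equation}\label{voc}
\eta(t)=\eta(0)Y(t)+\int_0^t\big[Y(t-\sigma)e_1(\sigma)-Q(t-\sigma)e_2(\sigma)\big]d\sigma .
\end{equation}

\begin{lemma}\label{YX}
$Y\le-X$ on $[0,t_a]$.
\end{lemma}

\begin{proof}
The pair $(\eta,\mu)=(-X,V)$ satisfies \eqref{pert} with $e_1=0$ and $e_2(t)=\int_{t-h}^tV-2aV(t)$. We claim that $e_2\le0$ on $(0,z]$. If $V'(t)\ge0$, then $V$ is nondecreasing up to $t$ by Lemma \ref{uni}, so $e_2(t)\le(h-2a)V(t)\le0$. If $V'(t)<0$, then $e_2(t)=V'(t)-aV(t)+X(t)<0$. By \eqref{voc}, $-X\ge Y$ on $[0,\min\{z,t_a\}]$, and this forces $z\ge t_a$.
\end{proof}

Fix $m>0$, and let $x$ solve \eqref{test} with $n=1$ and $\varphi_1=f$. Assume that its overshoot $M(m)$ is positive, so that it is attained at a finite time $S$. On $(-\infty,S]$ put
\[
v:=x',\qquad g:=f(x),\qquad w:=v-g' .
\]
By \eqref{f}, $(g,v)$ is an ascent and $w\ge0$. Also, $g=-P$ on $(-\infty,0]$, where $P:=-f(-m)>0$.

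We compare the cases $f$ and $f(\xi)=\xi$ by a dynamic programming argument: at an intermediate time $s\in[0,S]$, we switch to the linear equation. Let $(y_s,u_s)=(g,v)$ on $(-\infty,s]$, and continue this pair by
\[
y_s'=u_s,\qquad u_s'(t)+au_s(t)=-y_s(t-h),\qquad t>s .
\]
Write $\gamma:=g(s)$. The continuation has two representations,
\begin{align}
y_s(t)&=PX(t)+\int_0^sw(\sigma)X(t-\sigma-h)\,d\sigma,&&t\ge s,\label{rep1}\\
y_s(s+t)&=-\gamma X(t)+v(s)V(t)+\int_0^h\big[X(t)-X(t-h+\sigma)\big]g'(s-\sigma)\,d\sigma,&&t\ge0.\label{rep2}
\end{align}
To check \eqref{rep1}, note that $(y_s,u_s)$ solves the linear system $y'=u-w\chi_{[0,s]}$, $u'+au=-y(t-h)$. The response of $y$ to a unit downward jump at time $\sigma$ is $X(t-\sigma-h)$, $t\ge\sigma$. To check \eqref{rep2}, note that its right-hand side has value $\gamma$ and right derivative $v(s)$ at $t=0$. Applying $\frac{d^2}{dt^2}+a\frac d{dt}$ to it gives $-g(s+t-h)$ for $0<t<h$, and minus its own value at $t-h$ for $t>h$.

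For $0<s<S$, differentiation of \eqref{rep2} yields
\[
u_s(s+T)=v(s)V'(T)-\int_0^hV(T-h+\sigma)g'(s-\sigma)\,d\sigma<0 .
\]
Hence $u_s$ has a first positive zero $\zeta(s)$, and $r(s):=\zeta(s)-s\in(0,T)$. At the endpoints, $\zeta(0)=T$ and $\zeta(S)=S$. Each pair $(y_s,u_s)$ is an ascent on $(-\infty,\zeta(s)]$. Denote its final height by
\[
N(s):=y_s(\zeta(s)).
\]
By Lemma \ref{uni}, $N(s)>0$.

\begin{lemma}\label{Nder}
The function $N$ is continuous on $[0,S]$ and locally Lipschitz on $[0,S)$. It satisfies $N(0)=\rho P$, $N(S)=g(S)$, and
\[
N'(s)=w(s)X(r(s)-h)\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
The functions $u_s(t)$ and $u_s'(t)$ are jointly continuous in $(s,t)$ for $t>0$. Also, $u_s=PV>0$ on $(0,h]$, and $u_s'(\zeta(s))<0$. So $\zeta$ and $N$ are continuous, and the endpoint values are immediate.

Near a given point of $[0,S)$, all the functions $y_s$ are concave on a common interval containing their maximum points $\zeta(s)$. For two such values $s,s'$, therefore,
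\[
(y_{s'}-y_s)(\zeta(s))\le N(s')-N(s)\le(y_{s'}-y_s)(\zeta(s')).
\]
By \eqref{rep1}, both bounds have the form $\int_s^{s'}w(\sigma)X(\zeta-\sigma-h)\,d\sigma$, with $\zeta=\zeta(s)$ or $\zeta=\zeta(s')$. This gives the Lipschitz property, and the formula for $N'$ at the Lebesgue points of $w$.
\end{proof}

The following backward estimate relates the present value of the feedback to the final height and the time remaining.

\begin{lemma}\label{key}
Let $0<s<S$, $r=r(s)$, $N=N(s)$ and $\gamma=g(s)$.

\emph{(i)} If $\gamma>0$, then $NX(r-h)\le-\gamma$.

\emph{(ii)} If $\gamma<0$, then $NX(r-h)\le\rho^2|\gamma|$.
\end{lemma}

\begin{proof}
(i) For $r\le h$, the assertion reads $N\ge\gamma$, which is clear. For $r>h$, we reverse time at $\zeta=\zeta(s)$ and put
\[
\eta(t):=y_s(\zeta-h-t),\qquad\mu(t):=u_s(\zeta-t),\qquad t\in[0,r-h].
\]
Then $\eta\ge\gamma>0$. The pair $(\eta,\mu)$ satisfies \eqref{pert} with $e_2=0$ and
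\[
e_1(t)=u_s(\zeta-t)-u_s(\zeta-t-h).
\]
By Lemma \ref{uni}(ii), $e_1\le0$. So \eqref{voc} gives $\eta\le NY$ on $[0,\min\{r-h,t_a\}]$. Since $\eta>0$, it follows that $r-h<t_a$. By Lemma \ref{YX},
\[
\gamma=\eta(r-h)\le NY(r-h)\le-NX(r-h).
\]

(ii) We may assume that $\xi_1:=X(r-h)>0$, that is, $z+h<r<T$. Put $\xi_2:=X(r)$ and $\Delta:=\xi_2-\xi_1$. By Lemma \ref{uni}(ii), $V\ge V(r)>0$ on $[r-h,r]$. In particular,
\begin{equation}\label{Delta}
hV(r)\le\Delta\le\xi_2 .
\end{equation}
Differentiate \eqref{rep2} at $t=r$, where $u_s(s+r)=0$. The integral term is nonpositive, and $V'(r)=-aV(r)-\xi_1$. Hence
\begin{equation}\label{vbound}
v(s)\big(aV(r)+\xi_1\big)\le|\gamma|V(r).
\end{equation}
This implies $av(s)<|\gamma|$, so $v'(s)=-av(s)-g(s-h)>0$. By Lemma \ref{uni}(i), $v$ is nondecreasing up to $s$. Thus $g'(s-\sigma)\le v(s)$ for a.e. $\sigma\ge0$, and \eqref{rep2} gives
\[
N\le|\gamma|\xi_2+v(s)\big(V(r)+h\Delta\big).
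\]
Multiply by $\xi_1$, and use \eqref{vbound} and then \eqref{Delta}:
\[
N\xi_1\le|\gamma|\big(\xi_1\xi_2+V(r)^2+hV(r)\Delta\big)
\le|\gamma|\big(\xi_1\xi_2+V(r)^2+\xi_2\Delta\big)
=|\gamma|\big(X(r)^2+V(r)^2\big).
\]
Finally, for $t\in[z+h,T]$, Lemma \ref{uni}(ii) gives $\int_{t-h}^tV\ge hV(t)\ge aV(t)$. By \eqref{energy}, $X^2+V^2$ is nondecreasing on this interval, and so does not exceed $\rho^2$.
\end{proof}

\begin{theorem}\label{pot}
Let $f$ satisfy \eqref{f} with $b=1$, and let $a\le h\le2a$. Then the overshoot of \eqref{test} with $n=1$ and $\varphi_1=f$ satisfies
\[
F(M(m))\le\rho(a,h)^2F(-m),\qquad m>0 .
\]
\end{theorem}

\begin{proof}
We may assume that $M(m)>0$. Let $s_0$ be the zero of $x$ in $(0,S)$. Set $k(s):=\rho^2$ for $s<s_0$ and $k(s):=1$ for $s\ge s_0$, and consider
\[
U(s):=\frac12N(s)^2+k(s)\Big(F(x(s))-\frac12g(s)^2\Big).
\]
The expression in parentheses vanishes at $s_0$, so $U$ is continuous on $[0,S]$ and locally Lipschitz on $[0,S)$. The derivative of that expression is $gv-gg'=gw$. By Lemmas \ref{Nder} and \ref{key},
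\[
U'(s)=w(s)\big(N(s)X(r(s)-h)+k(s)g(s)\big)\le0\qquad\text{a.e.}
\]
Since $N(0)=\rho P$ and $g(0)=-P$, we have $U(0)=\rho^2F(-m)$. Since $N(S)=g(S)$, we have $U(S)=F(M(m))$.
\end{proof}

\begin{theorem}\label{global}
Let $f$ satisfy \eqref{f}. If $h\le h^*(a,b)$, then the zero solution of \eqref{non} is uniformly stable and all solutions are bounded. If $h<h^*(a,b)$, then in addition $x(t)\to0$ and $x'(t)\to0$ for every solution.
\end{theorem}

\begin{proof}
Rescale time so that $b=1$. Replacing $h$ by $\max\{h,a\}$ preserves the hypotheses, because $a<H(a)$. By Theorem \ref{crit}, we then have $a\le h<2a$ and $\rho\le1$, with $\rho<1$ if $h<H(a)$. Theorem \ref{pot} applies to $f(\xi)$ and to $-f(-\xi)$. Hence the assumptions of Lemma \ref{gauge} hold with $G=F$ and $\kappa=\rho^2$. The constant $C$ in that lemma tends to zero with $\|x\|_s$. The corresponding bound on $x'$ follows from \eqref{non}.
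\end{proof}

By Theorem \ref{crit}, neither conclusion extends to larger $h$ when $f(\xi)=b\xi$. In fact, the threshold is exact for each nonlinearity that is steepest at the origin.

\begin{corollary}\label{sharpnon}
Let $f$ satisfy \eqref{f}, with $f'(0)=b$. If $h>h^*(a,b)$, there is a delay $0\le\tau(t)\le h$ for which \eqref{non}, with $q\equiv a$, has a solution that does not tend to zero.
\end{corollary}

\begin{proof}
Let $b=1$, so that $\rho>1$. Let $X_m$ and $\widetilde X_m$ solve \eqref{test} for $f(\xi)$ and $-f(-\xi)$. Their derivatives are positive on $(0,h]$. As $m\to0$, both $X_m/m$ and $\widetilde X_m/m$ converge to $X$ in $C^1$ on compact intervals. So there is $m_0>0$ with $M(m_0)>m_0$ and $\widetilde M(m_0)>m_0$. By Corollary \ref{cor}, both overshoots exceed $m_0$ for all $m\ge m_0$.

Starting from $-m_0$, join arcs of the form $X_m$ and $-\widetilde X_m$ alternately, each beginning at the extremum where the previous one ends. Reset the delay at each extremum, as in the proof of Theorem \ref{main}(iii). Every arc has a finite duration greater than $h$, and ends at a level of modulus greater than $m_0$.
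\end{proof}

\section{Discussion and open problems}

We illustrate the size of the improvement on an equation from the literature.

\begin{example}
The example of Burton and Furumochi \cite{BF}, as reported in \cite{BBD}, is
\[
x''(t)+\frac13x'(t)+\frac1{48}x(t-\tau(t))=0
\]
with $\tau\equiv16$. Condition \eqref{kras} covers variable delays with $h<16$. By \eqref{b2},
\[
21<h^*\Big(\frac13,\frac1{48}\Big)<22.125 .
\]
So every measurable delay bounded by $21$ gives exponential stability, while some periodic delay bounded by $22.125$ gives unbounded solutions. If the delayed term is replaced by $\frac1{48}\tanh x(t-\tau(t))$, the same number $h^*$ is the threshold of global asymptotic stability.
\end{example}

When the first ascent is shorter than the delay, the criterion takes a closed form.

\begin{example}
Consider
\[
x''(t)+ax'(t)+cx(t)+bx(t-\tau(t))=0,\qquad a,b>0,\quad \omega:=\sqrt{c-a^2/4}>0,
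\]
with $0\le\tau(t)\le h$ and $h\ge\pi/\omega$. On $[0,h]$, problem \eqref{test} with $m=1$ reads $X''+aX'+cX=b$. Hence $T=\pi/\omega$ and
\[
\rho=\frac bc+\Big(1+\frac bc\Big)e^{-\pi a/(2\omega)} .
\]
By Theorem \ref{main}, exponential stability for all such delays is equivalent to
\[
b<c\tanh\frac{\pi a}{4\omega}.
\]
The right-hand side is the reciprocal of the $L^1$ norm of the fundamental solution of $x''+ax'+cx=0$. Sufficiency therefore also follows from the usual perturbation argument, cf.\ \cite{ADM,BBD}. Theorem \ref{main} shows that the condition is necessary as soon as $h$ reaches half a period, and it supplies the exact condition for all smaller $h$.
\end{example}

Monotonicity of $f$ is used in an essential way in Sections 2 and 5, whereas Krasovskii's theorem allows $f'$ to change sign. For non-monotone $f$ with $|f'|\le b$ and $\inf f(\xi)/\xi>0$, our result is incomplete. When $a^2\ge4b$, Corollary \ref{sector} and \eqref{b2} determine the best delay bound for this class up to an error less than $2b/a^3$. We have not found its exact value.

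\begin{problem}
Does Theorem \ref{global} remain true if the monotonicity in \eqref{f} is replaced by $|f'|\le b$ and $\inf_{\xi\ne0}f(\xi)/\xi>0$?
\end{problem}

The proof of Theorem \ref{back} rests on the minimum principle for $d''+qd'\le0$, and on the fact that a higher history produces a larger restoring force. These properties are lost when a delayed coefficient is negative, when the velocity is delayed, or when the order exceeds two. In such cases we see no reason for the worst delay to be reset exactly at the extrema.

\begin{problem}
Find the exact bound on a variable delay for the stability of
\[
x''(t)+ax'(t-\tau(t))+bx(t-\tau(t))=0,\qquad a,b>0 .
\]
Is the boundary of stability always attained by a periodic solution?
\end{problem}

\end{document}
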